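\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\h}{\mathfrak{H}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\db}{\bar\partial}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\bl}{\operatorname{bl}}
\newcommand{\PD}{\operatorname{PD}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Lefschetz pencils on the four-torus]{Holomorphic and non-holomorphic Lefschetz pencils on the four-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

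\begin{abstract}
We first prove that genus and divisibility classify holomorphic Lefschetz pencils on the four-torus without exception, as conjectured by Hamada and Hayano. We then show that the classification fails for smooth pencils: for every $g\geq 3$ the four-torus carries infinitely many non-isomorphic Lefschetz pencils of genus $g$ and divisibility $1$, all compatible with one linear symplectic form. In particular there are non-holomorphic pencils on the four-torus. The examples are obtained by letting one period of a pencil of theta functions vary over the torus, and they are distinguished by a one-parameter Seiberg--Witten invariant.
\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Donaldson \cite{Don} and Gompf \cite{Gom}, Lefschetz pencils give a topological description of symplectic four-manifolds, and a pencil can in turn be recorded as a factorization in a mapping class group. A given manifold has many pencils, and little is known about how to classify them, even after the genus is fixed. On a projective surface there is a distinguished supply, namely the generic pencils in linear systems, and one would like to know whether these account for everything. In this paper we take up both questions for the four-torus $T^4$.

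Two numbers are attached to a pencil: the \emph{genus} of a regular fiber, and the \emph{divisibility} of its homology class. Hamada and Hayano \cite[Theorem 1.1]{HH} proved that they determine a holomorphic pencil on $T^4$ up to isomorphism if the genus exceeds $5$ or the divisibility exceeds $1$. They conjectured at the end of \cite[\S3]{HH} that this hypothesis is superfluous. Our first result confirms the conjecture.

\begin{theorem}\label{T:hol}
Two holomorphic Lefschetz pencils on $T^4$ are isomorphic if and only if their genera and divisibilities agree. A holomorphic pencil of genus $g$ and divisibility $k$ exists if and only if $g\geq 3$ and $k^2$ divides $g-1$.
\end{theorem}

The remaining hypothesis is that the pencils are holomorphic. Whether $T^4$ has a non-holomorphic pencil at all is \cite[Problem 1.2]{HH}. The genus-$3$ pencil of Smith \cite{Smi} is holomorphic, and the combinatorial examples of Baykur \cite{Bay} and of Baykur--Hamada \cite{BHam} on $T^4$ turned out to be isomorphic to it (see \cite{HH,BHam}). Further genus-$3$ pencils, on manifolds homeomorphic to torus bundles, are constructed in \cite{HH,Hua}. Lou and Zhang \cite{LZ} recently found non-isotopic symplectic forms on $T^4$, but these are diffeomorphic to linear forms and so do not lead to new pencils. Our main result is that the hypothesis cannot be dropped in any genus.

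\begin{theorem}\label{T:main}
For every $g\geq 3$ there are Lefschetz pencils $f^{(0)},f^{(1)},f^{(2)},\ldots$ on $T^4$, of genus $g$ and divisibility $1$, with the following properties.
\begin{enumerate}
\item There is a translation-invariant symplectic form $\omega$ such that all fibers of all the $f^{(n)}$ are irreducible, $\omega$-symplectic, and Poincar\'e dual to $[\omega]$.
\item The pencils are pairwise non-isomorphic, and so are the associated Lefschetz fibrations on $T^4\#(2g-2)\overline{\CP^2}$.
\item The pencil $f^{(0)}$ is holomorphic. For $n\geq1$, $f^{(n)}$ is not isomorphic to a holomorphic pencil.
\end{enumerate}
\end{theorem}

\noindent
We do not know whether there are non-holomorphic pencils of divisibility greater than $1$ (Problem~\ref{P:div}).

Baykur and Hayano \cite[Question 6.4]{BHmulti} asked about inequivalent pencils of equal genus on one manifold. Problem 4.98 of the K3 list, quoted in \cite[Question 1.1]{LS}, asks whether infinitely many exist in every large genus. The first infinite families were found by Lee and Serv\'an \cite{LS}, who also survey the earlier finite ones. Their pencils live on ruled surfaces of negative Euler characteristic, in one even genus for each surface, and are distinguished by their monodromy groups. Theorem~\ref{T:main} answers the question for $T^4$, where the form $\omega$ depends on $g$. It also answers the question in \cite[\S1.4]{LS} whether one manifold can have infinitely many Lefschetz fibrations of the same odd genus.

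The construction starts from a product $E\times B$ of elliptic curves with a polarization of type $(1,g-1)$. Here the linear system has a fixed component, which disappears when an off-diagonal period $\tau\neq0$ is turned on. We replace the constant $\tau$ by a small function $B\to\C\setminus\{0\}$, and prove that the resulting pencil remembers the winding numbers of this function. The reason is that a pencil forbids pseudoholomorphic curves in the class of $E$, because they would be sections, whereas such curves must appear when the winding is undone.

To make this an invariant we use Taubes' limit of the Seiberg--Witten equations \cite{Tau}. Counting solutions along paths of parameters goes back to Ruberman \cite{Rub}, and the use of families in symplectic topology to Kronheimer \cite{Kro}. Comparing the classes $e$ and $K-e$ by means of a pencil is in the spirit of Donaldson and Smith \cite{DS}.

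Section~\ref{S:prelim} collects the background, and Theorem~\ref{T:hol} is proved in Section~\ref{S:hol}. In Section~\ref{S:examples} we construct the pencils. In Section~\ref{S:inv} we define and compute the invariant, and deduce Theorem~\ref{T:main}. Appendix~\ref{A} proves the version of Taubes' compactness theorem that we use.

\section{Preliminaries}\label{S:prelim}

Homology and cohomology have integer coefficients unless stated otherwise, and are identified by Poincar\'e duality. A \emph{$J$-curve} is a finite sum of irreducible closed $J$-holomorphic curves with positive multiplicities.

\subsection{Lefschetz pencils and fibrations}

A \emph{Lefschetz pencil} on a closed oriented four-manifold $X$ is a smooth map $f$ to $\CP^1$, defined outside a non-empty finite set of \emph{base points}. In orientation-preserving complex charts it must be $[z:w]$ at each base point and $z^2+w^2$ at each critical point, and distinct critical points must have distinct values. We call the charts at critical points \emph{Lefschetz charts}. The pencil is \emph{holomorphic} if $f$ and these charts are holomorphic for some complex structure on $X$. Fibers are understood to include the base points.

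Blowing up the base points gives a Lefschetz fibration $\tilde f\colon Y\to\CP^1$, of which the exceptional spheres $S_j$ are sections. Two fibrations are \emph{isomorphic} if $\tilde f_1\circ\Phi=\phi\circ\tilde f_0$ for orientation-preserving diffeomorphisms $\Phi$ and $\phi$. Two pencils are \emph{isomorphic} if $\Phi$ can be chosen to match the exceptional spheres. This amounts to Hurwitz equivalence of the monodromy factorizations \cite{BHhur}.

\begin{remark}
The isomorphisms in \cite{HH} are produced from Hurwitz equivalence, so this is the relation studied there. One should not require $\Phi$ to descend to a map that is smooth at the base points. For holomorphic pencils, the differential of such a map would send complex lines to complex lines. Then $\phi$ would be a M\"obius transformation, and cross-ratios of critical values would be invariants.
\end{remark}

\subsection{Polarized abelian surfaces}

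We refer to \cite[Chapters 3, 4 and 8]{LB} for the following facts. An ample line bundle on a two-dimensional complex torus has a type $(d_1,d_2)$ with $d_1\mid d_2$. Its first Chern class has square $2d_1d_2$ and divisibility $d_1$, and its space of sections has dimension $d_1d_2$. Let $\h_2$ be the Siegel upper half space and $D=\operatorname{diag}(d_1,d_2)$. The tori $A_Z=\C^2/(Z\Z^2+D\Z^2)$, $Z\in\h_2$, form a holomorphic family. They carry a holomorphic family of line bundles $L_Z$ of type $(d_1,d_2)$, and the classical theta functions give a basis of sections depending holomorphically on $Z$. Every complex torus with an ample line bundle of this type is isomorphic, as a complex manifold with a line bundle, to some $(A_Z,L_Z)$.

\subsection{The Seiberg--Witten equations}\label{S:SW}

Let $Y$ be a blow-up of $T^4$, so that $b_1=4$ and $b_+=3$, and fix a homology orientation. Let $\s$ be a spin$^c$ structure with $c_1(\s)^2$ equal to the signature of $Y$. Then the Dirac operator has index $0$ and the moduli space has expected dimension $0$. We use the standard compactness, transversality and orientation theorems \cite{Mor}.

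A \emph{parameter} $p=(\mathsf g,\eta)$ consists of a metric and a self-dual perturbation. The parameters admitting reducible solutions form the \emph{wall}. It has codimension $3$, so its complement is simply connected. Holonomy around a loop $\gamma$, measured against a reference connection, is a gauge-invariant circle-valued function on configurations. We write $\mu(\gamma)$ for its cohomology class, which is pulled back from the torus $\T=H^1(Y;\R)/H^1(Y;\Z)$.

Suppose that there are no solutions at $p_0$ or at $p_1$. The moduli space $M$ over a generic path from $p_0$ to $p_1$ is a closed oriented $1$-manifold. Define
\[
\delta(p_0,p_1)\in H^1(Y),\qquad \delta(p_0,p_1)(\gamma)=\langle\mu(\gamma),[M]\rangle .
\]
A generic homotopy of paths misses the wall and gives a cobordism, so $\delta$ does not depend on the path. It is additive, it vanishes if some path carries no solutions, and it is natural up to sign under orientation-preserving diffeomorphisms.

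We also need the following case of the family wall-crossing formula of Li and Liu \cite{LL} (see also \cite{BK}). Suppose that a $3$-ball of parameters meets the wall transversally at a single interior point. Then the moduli space $M$ over its boundary, made regular by a small perturbation, satisfies
\begin{equation}\label{E:wall}
\langle x,[M]\rangle=\pm\langle x\cup c_1(\ind),[\T]\rangle\qquad(x\in H^2(\T)),
\end{equation}
where $\ind$ is the index bundle of the Dirac operators over $\T$. If $\{a_i\}$ and $\{\gamma_i\}$ are dual bases of $H^1(Y)$ and $H_1(Y)$, the index theorem for families gives
\begin{equation}\label{E:index}
c_1(\ind)=\pm\tfrac12\sum_{i<j}\langle c_1(\s)a_ia_j,[Y]\rangle\,\mu(\gamma_i)\mu(\gamma_j).
\end{equation}

Now let $(\omega,J)$ be an \emph{almost K\"ahler structure}, that is, a symplectic form and a compatible almost complex structure. Let $K$ be its canonical class. For $e\in H^2(Y)$ let $\s_e$ be the spin$^c$ structure with $c_1=2e-K$. A configuration $\xi=(a,\alpha,\beta)$ consists of a unitary connection $a$ on the line bundle $L_e$ with Chern class $e$, a section $\alpha$ of $L_e$, and an $L_e$-valued $(0,2)$-form $\beta$. For Taubes' parameter $p_r^+=(\mathsf g,\eta_r)$, where $\mathsf g=\omega(\cdot,J\cdot)$, the rescaled equations are
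\begin{equation}\label{E:SW}
\db_a\alpha+\db_a^*\beta=0,\qquad F_a^{0,2}=\tfrac r2\bar\alpha\beta,\qquad i\Lambda F_a=\tfrac r2(1-|\alpha|^2+|\beta|^2).
\end{equation}
Put $p_r^-=(\mathsf g,-\eta_r)$. Charge conjugation identifies the solutions for $(\s_e,p_r^-)$ with those for $(\s_{K-e},p_r^+)$.

To a configuration $\xi$ we attach the connection $\nabla'=\nabla_a-i\langle\nabla_a\alpha,i\alpha\rangle$, where the inner product is real, and its Chern form $\Omega(\xi)=\frac{i}{2\pi}F_{\nabla'}$. A \emph{tube} is an embedding $T\colon S^1\times D^3\to Y$. The holonomies of $\nabla'$ around the circles of $T$ define a map $D^3\to\R/\Z$. Lift this map to $\R$, take its mean, and call the result $\hol_T(\xi)\in\R/\Z$. The function $\hol_T$ is homotopic to the holonomy of $a$ around the core $\gamma$ of $T$, so it represents $\mu(\gamma)$.

\begin{proposition}\label{P:Taubes}
Let $(\omega_n,J_n)\to(\omega,J)$ smoothly, let $r_n\to\infty$, and let $\xi_n$ solve \eqref{E:SW} for $(\omega_n,J_n,r_n)$ and a fixed class $e$. After passing to a subsequence, there is a $J$-curve $C$ in the class $e$ such that
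\begin{enumerate}
\item $\Omega(\xi_n)\to C$ as currents;
\item $\hol_{T_n}(\xi_n)\to0$ whenever the tubes $T_n$ converge smoothly to a tube disjoint from $C$.
\end{enumerate}
\end{proposition}

\noindent
For a fixed $(\omega,J)$ this is essentially Taubes' theorem \cite{Tau}. Since we need to vary the structure, we give a proof in Appendix~\ref{A}.

\section{Classification of holomorphic pencils on the four-torus}\label{S:hol}

The strategy, as in \cite{HH}, is to show that the pencils of a given type form a connected family. We do not study the dual variety of an individual surface. Instead we show that the bad locus is analytic in the whole parameter space, which requires no assumption on the linear system.

Fix a type $(d_1,d_2)$ with $d_1d_2\geq2$. Let $\mathcal S$ be the product of $\h_2$ with the space of linearly independent pairs in $\C^{d_1d_2}$. This is a connected complex manifold. Using the theta basis, a point of $\mathcal S$ gives sections $s_0,s_1$ of some $L_Z$. Let $\mathcal W\subset\mathcal S$ be the set of points at which $[s_0:s_1]$ is a Lefschetz pencil with base locus $\{s_0=s_1=0\}$.

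\begin{lemma}\label{L:param}
Every holomorphic Lefschetz pencil on $T^4$ is isomorphic to a pencil in $\mathcal W$, for a type such that $d_1$ is the divisibility and $d_1d_2+1$ is the genus.
\end{lemma}

\begin{proof}
A complex surface diffeomorphic to $T^4$ is K\"ahler, because $b_1$ is even. Its Albanese map is an isomorphism on $H^1$, hence on the cohomology ring. It is therefore a birational morphism between surfaces with the same $b_2$, and so an isomorphism. The fibers of the pencil are the zero sets of the combinations of two independent sections of a line bundle $L$. This bundle is effective and $L^2>0$ is the number of base points, so $L$ is ample. The genus is $d_1d_2+1$ by adjunction.
\end{proof}

\begin{lemma}\label{L:conn}
The set $\mathcal W$ is open and connected (possibly empty).
\end{lemma}

\begin{proof}
Let $\mathcal A\to\mathcal S$ be the family of abelian surfaces. For $c=[c_0:c_1]$ put $s_c=c_1s_0-c_0s_1$. With derivatives taken along the fibers of $\mathcal A$, consider
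\begin{align*}
R_1&=\{s_0=s_1=0,\ ds_0\wedge ds_1=0\}\subset\mathcal A,\\
\mathcal C&=\{s_c=0,\ ds_c=0\}\subset\mathcal A\times\CP^1,\\
R_2&=\{\det\operatorname{Hess}s_c=0\}\subset\mathcal C .
\end{align*}
These are closed analytic sets, and they are proper over $\mathcal S$. By Remmert's theorem the images of $R_1$ and $R_2$ are closed analytic subsets of $\mathcal S$. Let $\mathcal S'$ be the complement of these images. By the holomorphic Morse lemma, $\mathcal S'$ is exactly the locus where all base points and critical points have the required local form.

Over $\mathcal S'$ no point of $\mathcal C$ lies over a base point, so $\partial s_c/\partial c\neq0$ on $\mathcal C$. The Jacobian of $(s_c,ds_c)$ with respect to $c$ and the fiber coordinates is then invertible. Hence $\mathcal C$ is a finite unramified covering of $\mathcal S'$, and so is the complement of the diagonal in $\mathcal C\times_{\mathcal S'}\mathcal C$. In the latter space, the pairs with the same value of $c$ form a closed analytic set. Its image is a closed analytic subset of $\mathcal S'$ whose complement is $\mathcal W$. Removing a closed analytic subset from a connected complex manifold leaves a connected set, and we have done this twice.
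\end{proof}

\begin{lemma}\label{L:iso}
All pencils in $\mathcal W$ are isomorphic.
\end{lemma}

\begin{proof}
Join two of them by a smooth path with parameter $u$, and blow up the base points along the path. This gives a proper map $G\colon\mathcal Y\to\CP^1\times[0,1]$. Let $c_i(u)$ be the critical values. Choose a lift of $\partial_u$ to $\CP^1\times[0,1]$ which preserves the function $c-c_i(u)$ near the $i$-th arc of critical values. By the Morse lemma with parameters, $c-c_i(u)=z^2+w^2$ in suitable coordinates $(z,w,u)$ along the $i$-th arc of critical points, so our vector field lifts there. Elsewhere $G$ is a submersion, as is its restriction to the exceptional loci. A partition of unity gives a global lift tangent to the exceptional loci, and its flow is the desired isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:hol}]
Genus and divisibility are invariants, and they determine the type. Uniqueness therefore follows from Lemmas~\ref{L:param} and~\ref{L:iso}. The conditions $d_1d_2\geq2$ and $d_1\mid d_2$ say that $g\geq3$ and $k^2\mid g-1$. Pencils of every type with $d_1\geq2$ exist by \cite[\S\S3.2--3.3]{HH}. Those with $d_1=1$ are provided by Proposition~\ref{P:ftau} below.
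\end{proof}

\section{Twisted pencils on the four-torus}\label{S:examples}

From now on $m=g-1\geq2$ is fixed.

\subsection{Holomorphic pencils near a product}

Let $X=\R^4/\Z^4$, with coordinates $(x_1,x_2,y_1,y_2)$. For $|\tau|<1$ put $Z_\tau=\left(\begin{smallmatrix}i&\tau\\ \tau&i\end{smallmatrix}\right)$. Let $J_\tau$ be the complex structure with holomorphic coordinates
\[
z=ix_1+\tau x_2+y_1,\qquad w=\tau x_1+ix_2+my_2 .
\]
Every $J_\tau$ is compatible with
\[
\omega=\omega_E+m\,\omega_B,\qquad \omega_E=dy_1\wedge dx_1,\quad\omega_B=dy_2\wedge dx_2 .
\]
For $\tau=0$ we have the product of $E=\C/(\Z+i\Z)$ and $B=\C/(m\Z+i\Z)$. We regard $X$ as the smooth manifold $E\times B$ throughout, with projection $\pi\colon X\to B$. Let $e$ be the class of a fiber of $\pi$, and let $F=[\omega]=[B]+me$. Then $F^2=2m$ and $F\cdot e=1$. Moreover
\begin{equation}\label{E:period}
\int_e dz\wedge dw=\tau,
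\end{equation}
so $e$ is not of type $(1,1)$ when $\tau\neq0$.

\begin{lemma}\label{L:near}
For every $\kappa>0$ there is a $C^0$-neighborhood of $J_0$ in which every smooth $\omega$-compatible $J$ has the following properties.
\begin{enumerate}
\item A $J$-curve $C$ of area $1$ is irreducible and represents $e$, and $\pi(C)$ has diameter less than $\kappa$.
\item A reducible or non-reduced $J$-curve in the class $F$ has a component representing a positive multiple of $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C_n$ be irreducible $J_n$-curves of area at most $2m$, where $J_n\to J_0$ uniformly. Their classes lie in a finite set, so their genera are bounded by the adjunction inequality. Gromov's compactness theorem holds for uniformly convergent almost complex structures \cite{IS}. Thus a subsequence converges, in homology and in Hausdorff distance, to a connected $J_0$-curve. Its intersection numbers with $e$ and $[B]$ are the degrees of the two holomorphic projections. They are non-negative, and if the first is zero the limit is supported on a fiber of $\pi$.

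It follows that, for $J$ near $J_0$, an irreducible curve $C$ of area at most $2m$ has $C\cdot e\geq0$ and $C\cdot[B]\geq0$. If $C\cdot e=0$, then $C$ represents a positive multiple of $e$ and $\pi(C)$ has diameter less than $\kappa$. The area of $C$ is the positive integer $C\cdot[B]+m\,C\cdot e$. Since $m\geq2$, this proves (1). For (2), the intersection numbers of the components with $e$, counted with multiplicity, add up to $1$. So one of them vanishes.
\end{proof}

Consider the theta functions
\[
\vartheta(z)=\sum_{k\in\Z+\frac12}e^{-\pi k^2+2\pi ik(z+\frac12)},\qquad
\theta(w)=\sum_{l\in\frac1m\Z}c(l)\,e^{-\pi l^2+2\pi ilw},
\]
where $c(l+1)=c(l)$. On $E$, the function $\vartheta$ has a single simple zero, at $0$. The functions $\theta$ are the sections of a line bundle of degree $m$ on $B$. Choose a generic pair $\theta_0,\theta_1$. Then $h=\theta_1/\theta_0\colon B\to\CP^1$ has degree $m$, and has $2m$ simple critical points $b_1,\dots,b_{2m}$ with distinct values. These points are the zeros of $\theta_0\theta_1'-\theta_1\theta_0'$. Fix open sets $U'\Subset U\subset B$, each a union of small disjoint disks about the $b_j$.

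For $\theta$ as above and $\ell=(k,l)$, put
\[
s(x,y;\tau)=\sum_{k,l}c(l)\exp\Big(\pi i(\ell+x)^{T}Z_\tau(\ell+x)+2\pi ik(y_1+\tfrac12)+2\pi i\,m\,l\,y_2\Big).
\]
Translating $(x,y)$ by $(a,a')\in\Z^2\times\Z^2$ multiplies $s$ by $(-1)^{a_1+a_1'}e^{-2\pi i(a_1y_1+ma_2y_2)}$. This factor does not involve $\tau$. So all the $s(\cdot\,;\tau)$ are sections of one smooth line bundle $L$ on $X$, with $c_1(L)=F$. Expanding the exponent gives $s=e^{\pi ix^TZ_\tau x}\,\Theta$, where $\Theta$ is holomorphic in $(z,w,\tau)$ and
\begin{equation}\label{E:heat}
\Theta=\vartheta(z)\theta(w)+t\,\vartheta'(z)\theta'(w)+\tfrac{t^2}2\vartheta''(z)\theta''(w)+\cdots,\qquad t=\frac{\tau}{2\pi i}.
\end{equation}
Let $s_j$ and $\Theta_j$ correspond to $\theta_j$. Then $f_\tau=[s_0(\cdot\,;\tau):s_1(\cdot\,;\tau)]$ is a $J_\tau$-holomorphic pencil of type $(1,m)$. We use a subscript $c$ for linear combinations whose coefficient vector $c\in\C^2$ has unit length.

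\begin{proposition}\label{P:ftau}
For all small $\tau\neq0$, $f_\tau$ is a Lefschetz pencil whose base points and critical points lie in $\pi^{-1}(U')$. The base points $P_1(\tau),\dots,P_{2m}(\tau)$ extend smoothly to $\tau=0$, with $P_j(0)=(0,b_j)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:near}(2) and \eqref{E:period}, all members of the pencil are reduced and irreducible. In particular the base locus is finite, of length $2m$. Fix $j$, and change the basis $\theta_0,\theta_1$ so that $h(b_j)=0$. Then $\theta_0(b_j)\neq0$.

For $t\neq0$, the base points near $(0,b_j)$ are the solutions of
\[
\Theta_0=0,\qquad t^{-1}(\theta_0\Theta_1-\theta_1\Theta_0)=0 .
\]
At $t=0$ this holomorphic system becomes $\vartheta\theta_0=\vartheta'\cdot(\theta_0\theta_1'-\theta_1\theta_0')=0$, which has a non-degenerate solution at $(0,b_j)$. The implicit function theorem gives a transverse base point $P_j(\tau)$. These $2m$ points exhaust the base locus.

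Now let $z$ be near one of the three non-zero half periods $z_k$ of $E$. Put $\zeta=\vartheta'/\vartheta$ and $v=w+t\zeta(z)$. Since $\vartheta''/\vartheta=\zeta^2+\zeta'$, equation \eqref{E:heat} gives $\Theta/\vartheta=\theta(v)+\frac{t^2}2\zeta'(z)\theta''(v)+O(t^3)$. Hence
\[
\frac{\Theta_1}{\Theta_0}=h(v)+\frac{t^2}2\zeta'(z)H(v)+O(t^3),\qquad H=\frac{\theta_0\theta_1''-\theta_1\theta_0''}{\theta_0^2},
\]
and $H(b_j)=h''(b_j)\neq0$. Divide the $z$-derivative by $t^2$. At $t=0$ the equations for a critical point then become $h'(v)=\zeta''(z)H(v)=0$. As $\zeta'=-\wp+\text{const}$, each $(z_k,b_j)$ is a non-degenerate solution. We obtain three non-degenerate critical points, with values $\frac{t^2}2h''(b_j)\zeta'(z_k)+O(t^3)$. These values are distinct because the $\wp(z_k)$ are.

Letting $j$ vary, we have found $6m$ critical points with distinct values. The blow-up has Euler characteristic $2m$ and its regular fiber has Euler characteristic $-2m$. So the Milnor numbers of all critical points add up to $2m+4m=6m$, and there are no others.
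\end{proof}

\begin{lemma}\label{L:grad}
As $\tau\to0$, we have $|ds_c(\cdot\,;\tau)|/|\tau|\to\infty$, uniformly in $c$ and over the zeros of $s_c(\cdot\,;\tau)$ in $\pi^{-1}(B\setminus U')$.
\end{lemma}

\begin{proof}
We work in a bounded fundamental domain. If the claim fails, there is a sequence of zeros with $t\to0$ at which $d\Theta_c=O(t)$. By \eqref{E:heat}, the quantities $\vartheta\theta_c$, $\vartheta'\theta_c$ and $\vartheta\theta_c'$ are all $O(t)$. The vector $(\vartheta,\vartheta')$ is bounded away from zero. So is $(\theta_c,\theta_c')$, because we stay away from the $b_j$. It follows that $\vartheta$ and $\theta_c$ are $O(t)$, and that $\vartheta'\theta_c'$ is bounded away from zero. But then $\Theta_c=t\vartheta'\theta_c'+O(t^2)\neq0$, a contradiction.
\end{proof}

\subsection{Twisting the period}

Fix a smooth map $\sigma\colon B\to S^1\subset\C$ with $\sigma=1$ on $U$. Every class $[\sigma]\in H^1(B)$ has such a representative. To compute the invariant later, we treat a whole family at once. Put
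\[
\Delta=\{\lambda\in\C:|\lambda|\leq3\},\qquad Q=[0,1]\times\Delta,\qquad \rho_q=u\sigma+\lambda\quad\text{for }q=(u,\lambda)\in Q.
\]
For $\varepsilon>0$, define sections of $L$ and a map by
\[
s_j^q(P)=s_j\big(P;\varepsilon\rho_q(\pi(P))\big)\quad(P\in X),\qquad f^q=[s_0^q:s_1^q].
\]
We always assume that $\varepsilon$ is sufficiently small in terms of $\sigma$. Over $U$ the map $f^q$ agrees with $f_{\varepsilon(u+\lambda)}$.

\begin{lemma}\label{L:Jq}
There is a smooth family of $\omega$-compatible almost complex structures $J^q$, $q\in Q$, such that:
\begin{enumerate}
\item $J^q=J_{\varepsilon(u+\lambda)}$ over $U$, and on all of $X$ if $u=0$;
\item over $\{|\rho_q|>1/4\}\setminus U'$, the map $f^q$ is a submersion with $J^q$-holomorphic fibers;
\item $J^q\to J_0$ uniformly in $q$ and on $X$ as $\varepsilon\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J'$ be the structure whose value at $P$ is $J_{\varepsilon\rho_q(\pi(P))}$. Consider a point $P$ over $\{|\rho_q|>1/8\}\setminus U'$. By Proposition~\ref{P:ftau}, $s_0^q$ and $s_1^q$ do not both vanish at $P$. Choose $c$ with $s_c^q(P)=0$. Then $df^q$ at $P$ is a non-zero complex multiple of
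\[
ds_c^q=ds_c(\cdot\,;\tau)+\varepsilon\,\frac{\partial s_c}{\partial\tau}\,\pi^*d\rho_q,\qquad\tau=\varepsilon\rho_q(\pi(P)).
\]
The second term is $O(\varepsilon)$. The first is $J'$-complex linear, and by Lemma~\ref{L:grad} its norm divided by $\varepsilon$ tends to infinity. So $f^q$ is a submersion at $P$, and the oriented plane $V=\ker df^q$ is $o(1)$-close to a $J'$-complex line.

Let $J''$ be the positive rotation by a right angle in $V$ and in its $\omega$-orthogonal complement, measured in the metric $\omega(\cdot,J'\cdot)$. It is $\omega$-compatible and $o(1)$-close to $J'$. It equals $J'$ wherever $V$ is $J'$-complex, in particular over $U\setminus U'$ and when $u=0$. We extend it by $J'$ over $U'$.

Finally, interpolate between the metrics of $J'$ and $J''$ by a cutoff function of $|\rho_q|$, taking $J'$ where $|\rho_q|\leq1/6$ and $J''$ where $|\rho_q|\geq1/4$. Let $J^q$ be the compatible structure obtained from this metric by polar decomposition.
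\end{proof}

The next lemma locates the curves of area $1$. The constant $\kappa$ in it can be made as small as we wish by decreasing $\varepsilon$.

\begin{lemma}\label{L:where}
Let $C$ be a $J^q$-curve of area $1$. Then $C$ represents $e$, the diameter of $\pi(C)$ is less than $\kappa$, and $|\rho_q|<1/3$ on $\pi(C)$.
\end{lemma}

\begin{proof}
The first two claims follow from Lemma~\ref{L:near}(1). Suppose that the third fails. As $\kappa$ is small, $|\rho_q|>1/4$ on all of $\pi(C)$, and $\pi(C)$ is either contained in $U$ or disjoint from $\overline{U'}$. In the first case $C$ is holomorphic for some $J_\tau$ with $\tau\neq0$, contrary to \eqref{E:period}.

In the second case $f^q$ is defined on $C$, and its degree there is $c_1(L)\cdot e=1$. Its fibers near $C$ are $J^q$-holomorphic. By positivity of intersections, the normalization of $C$ maps bijectively to $\CP^1$, and so is a sphere. This is impossible because $\pi_2(X)=0$.
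\end{proof}

We write $f^\sigma$ for the map $f^q$ at $q=(1,0)$, where $\rho_q=\sigma$.

\begin{proposition}\label{P:fsigma}
The map $f^\sigma$ is a Lefschetz pencil on $X$ of genus $m+1$ and divisibility $1$. Its fibers are irreducible $J^{(1,0)}$-curves in the class $F$.
\end{proposition}

\begin{proof}
Over $U$ the map is $f_\varepsilon$, and elsewhere it is a submersion. So it is a Lefschetz pencil by Proposition~\ref{P:ftau}. Its fibers are $J^{(1,0)}$-holomorphic zero sets of sections of $L$, and the genus follows by adjunction.

A reducible fiber would consist of two components with intersection number $1$. By Lemma~\ref{L:near}(2) one of them represents $ke$ for some $k\geq1$, and $1=ke\cdot(F-ke)=k$. This contradicts Lemma~\ref{L:where}, since $|\sigma|=1$.
\end{proof}

\begin{remark}
The twisting need not be visible in a single fiber. Suppose that $\sigma=1$ outside a thin annulus $A\subset B\setminus\overline U$, and choose $c$ so that $\theta_c$ has simple zeros, none of them in $\overline A$. Deform $\sigma$ linearly to $1$. Over $A$ the zero set of the twisted section $s_c$ stays $C^1$-close to $\{0\}\times A$, and elsewhere it does not move. Thus a regular fiber of $f^\sigma$ is isotopic, through symplectic surfaces, to a holomorphic curve.
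\end{remark}

\section{A Seiberg--Witten invariant of pencils and its applications}\label{S:inv}

\subsection{Definition of the invariant}

Let $(\omega,J)$ be an almost K\"ahler structure on a blow-up $Y$ of $T^4$. Suppose that $e'\in H^2(Y)\setminus\{0,K\}$ satisfies $e'\cdot e'=K\cdot e'$, and that neither $e'$ nor $K-e'$ contains a $J$-curve. By Proposition~\ref{P:Taubes} and charge conjugation, $\s_{e'}$ has no solutions at $p_r^\pm$ when $r$ is large. Hence
\[
\nu(\omega,J,e')=\delta(p_r^-,p_r^+)\in H^1(Y)
\]
is defined and does not depend on $r$. In a compact family of such structures, the same proposition provides one bound on $r$ for the entire family. So $\nu$ is constant along any path of structures having no curves in the classes $e'$ and $K-e'$.

\begin{lemma}\label{L:Kahler}
Suppose that $(\omega,J)$ is K\"ahler and that $e'$ is not of type $(1,1)$. Then $\s_{e'}$ has no solutions at $(\mathsf g,t\eta_r)$ for any real $t$. In particular $\nu(\omega,J,e')=0$.
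\end{lemma}

\begin{proof}
This is Witten's argument \cite{Wit}. The form $\eta_r$ has type $(1,1)$, so a solution satisfies the first two equations of \eqref{E:SW}. Apply $\db_a$ to the first and pair with $\beta$. This gives $\|\db_a^*\beta\|^2+\frac r2\|\bar\alpha\beta\|^2=0$. Thus $F_a^{0,2}=0$, and $e'$ has type $(1,1)$.
\end{proof}

Let $\tilde f\colon Y\to\CP^1$ be a Lefschetz fibration. We say that an almost K\"ahler structure $(\omega,J)$ is \emph{adapted} to $\tilde f$ if the oriented fibers are $J$-holomorphic and, near each critical point, $J$ is the standard structure of some Lefschetz chart.

\begin{lemma}\label{L:adapted}
Any two adapted structures are joined by a path of adapted structures.
\end{lemma}

\begin{proof}
Let $(\omega_0,J_0)$ and $(\omega_1,J_1)$ be adapted. We first make $J_0$ and $J_1$ agree near a given critical point. The transition maps between the two Lefschetz charts are germs $\Psi,\psi$ with $N\circ\Psi=\psi\circ N$, where $N=z^2+w^2$. The rescaled germs
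\[
\Psi_s(v)=s^{-1}\Psi(sv),\qquad\psi_s(c)=s^{-2}\psi(s^2c)
\]
satisfy the same relation, and extend smoothly to $s=0$ as linear maps. Every complex line is $\ker dN_v$ for some $v$. Hence $\Psi_0$ takes complex lines to complex lines, preserving their orientations, and so it is complex linear.

The isotopy $\Psi^{-1}\Psi_s$ covers $\psi^{-1}\psi_s$. Cut off the vector field generating the latter. Lift it to $Y$, using the generator of $\Psi^{-1}\Psi_s$ near the critical point and a partition of unity elsewhere. The flow is an isotopy of automorphisms of $\tilde f$. Pulling back $(\omega_1,J_1)$ by it, we arrange that $J_1=J_0$ near the critical point. Do this at every critical point.

Next we use the Thurston--Gompf trick. Let $a$ be an area form on $\CP^1$, and put $\omega_s=(1-s)\omega_0+s\omega_1$. Near the critical points $\omega_s+R\tilde f^*a$ is K\"ahler for all $R\geq0$. Elsewhere it is positive on the fibers and has square $\omega_s^2+2R\,\omega_s\wedge\tilde f^*a$. It is therefore symplectic for all $R\geq0$ when $s\in\{0,1\}$, and for all $s$ when $R$ is large. This gives a path of symplectic forms from $\omega_0$ to $\omega_1$.

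At a regular point, a compatible structure preserving $\ker d\tilde f$ is a pair of positive complex structures, on this plane and on its symplectic complement. Such pairs form a contractible space. So the structures given at the ends of the path and near the critical points extend over the whole path.
\end{proof}

Let $f$ be a pencil on $X=T^4$ with fiber class $F$. We call $f$ \emph{admissible} if its fibers are irreducible and $\tilde f$ has an adapted structure for which the spheres $S_j$ are symplectic and $K=\sum S_j$. We identify $H^2(X)$ with the subgroup of $H^2(Y)$ generated by products of classes of degree one, and put
\[
\mathcal E(f)=\{e'\in H^2(X)\ :\ e'\cdot e'=0,\ e'\cdot F=1\}.
\]
On $H^2(X)$, pairing with $F$ is the same as pairing with the fiber class $\tilde F$ of $\tilde f$. So $\mathcal E(f)$ depends only on the fibration.

\begin{lemma}\label{L:nocurve}
Let $f$ be admissible and $e'\in\mathcal E(f)$. For every adapted $(\omega,J)$, there is no $J$-curve in the class $e'$ or in the class $K-e'$.
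\end{lemma}

\begin{proof}
An irreducible $J$-curve is either a fiber or has positive intersection with $\tilde F$. In the second case, if this intersection number is $1$, the curve meets each fiber once and is a sphere. Hence a $J$-curve $C$ with $C\cdot\tilde F=1$ is a sphere plus $k\geq0$ fibers, and its image in $H_2(X)$ is $kF$. Since $e'\neq0$ has square zero while $F^2>0$, the class $e'$ contains no curve.

By Lemma~\ref{L:adapted} we have $K=\sum S_j$, and $\omega$ is deformation equivalent to a form for which the $S_j$ are symplectic. The class of a symplectic exceptional sphere contains a $J$-curve for every compatible $J$, and this persists under deformation of the form (\cite{McD} and Gromov compactness). By the previous paragraph, the curve in the class $S_j$ has $k=0$ and is irreducible. As $(K-e')\cdot S_j=-1$, a curve in the class $K-e'$ would contain all of these spheres. The rest of it would represent $-e'$, which has negative intersection with $\tilde F$. This is impossible.
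\end{proof}

For admissible $f$ and $e'\in\mathcal E(f)$ we may therefore define
\[
\nu(f,e')=\nu(\omega,J,e')\in H^1(Y)=H^1(X),
\]
using any adapted structure. An isomorphism of fibrations pulls adapted structures back to adapted structures. Lemmas~\ref{L:adapted} and~\ref{L:nocurve} thus give the following.

\begin{proposition}\label{P:inv}
Let $f_0,f_1$ be admissible pencils on $T^4$, and let $\Phi$ be an isomorphism from $\tilde f_0$ to $\tilde f_1$, not necessarily matching the exceptional spheres. Then $\Phi^*\mathcal E(f_1)=\mathcal E(f_0)$, and $\nu(f_0,\Phi^*e')=\pm\Phi^*\nu(f_1,e')$ for all $e'\in\mathcal E(f_1)$.
\end{proposition}

\subsection{The invariant of a twisted pencil}

We return to the notation of Section~\ref{S:examples}. For $q=(u,\lambda)\in Q$, the points $P_j(\varepsilon(u+\lambda))$ lie in small balls about the points $(0,b_j)$, on which $(\omega,J^q)$ is a flat K\"ahler structure. Perform the standard K\"ahler blow-up at these points, with one small size for all $q$, and trivialize the resulting bundle over $Q$. We obtain a smooth family of almost K\"ahler structures $(\tilde\omega^q,\tilde J^q)$ on one manifold $Y$, with $K=\sum S_j$. The blow-down maps $\bl_q\colon Y\to X$ are pseudoholomorphic, and we may take them to be the identity outside the balls.

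For $u=0$ these structures are K\"ahler. The structure at $q=(1,0)$ is adapted to $\tilde f^\sigma$, so $f^\sigma$ is admissible by Proposition~\ref{P:fsigma}.

\begin{theorem}\label{T:nu}
We have $\nu(f^\sigma,e)=\pm\pi^*[\sigma]$, and $\nu(f^\sigma,e')=0$ for every other $e'\in\mathcal E(f^\sigma)$.
\end{theorem}

We begin with the curves of the family. Let $e'\in\mathcal E(f^\sigma)$. No $\tilde J^q$-curve represents $K-e'$, since its image in $X$ would have area $-1$. A $\tilde J^q$-curve in the class $e'$ maps onto a $J^q$-curve of area $1$. (Any exceptional sphere that it contains meets the rest of the curve, because $e'\cdot S_j=0$.) Lemma~\ref{L:where} applies to this image.

In particular, if $e'\neq e$ there are no curves in the class $e'$ for any $q$, and we can compute $\nu(f^\sigma,e')$ at $q=(0,3)$. On an abelian surface, a $(1,1)$-class of square zero and positive degree contains a curve \cite[\S3.3]{LB}. So $e'$ is not of type $(1,1)$ at $q=(0,3)$, and $\nu(f^\sigma,e')=0$ by Lemma~\ref{L:Kahler}.

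From now on we use the spin$^c$ structure $\s_e$ and a large $r$, and write $p^\pm(q)$ for the corresponding parameters. There are no solutions at $p^-(q)$ for any $q$. By Lemma~\ref{L:where} there are none at $p^+(q)$ if $|\lambda|=3$ or $q=(1,0)$. Let $M_0$, $M_1$ and $M_I$ be the moduli spaces for $p^+$ over
\[
\{0\}\times\Delta,\qquad\{1\}\times\Delta,\qquad I=\{1\}\times[0,3].
\]
After a small perturbation they are regular, as is the moduli space over $Q$. Then $M_0$ and $M_1$ are closed oriented surfaces, the moduli space over $Q$ is a cobordism between them, and $M_I\subset M_1$ is a closed oriented $1$-manifold.

There are no curves in the class $e$ along $[0,1]\times\{3\}$. So $\nu$ has the same value at $q=(1,3)$ as at $q=(0,3)$, where it vanishes by \eqref{E:period} and Lemma~\ref{L:Kahler}. Additivity of $\delta$ now gives
\begin{equation}\label{E:ray}
\nu(f^\sigma,e)(\gamma)=\delta\big(p^+(1,3),p^+(1,0)\big)(\gamma)=\pm\langle\mu(\gamma),[M_I]\rangle .
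\end{equation}
Let $\gamma_1,\gamma_2$ be the coordinate circles of $B$, and $\gamma_3,\gamma_4$ those of $E$.

\begin{lemma}\label{L:degree}
We have $\langle\mu(\gamma_1)\mu(\gamma_2),[M_1]\rangle=\pm1$.
\end{lemma}

\begin{proof}
It suffices to prove this for $M_0$. Write $p^+(0,\lambda)=(\mathsf g_\lambda,\eta_\lambda)$, and consider the $3$-ball of parameters
\[
(\mathsf g_\lambda,t\eta_\lambda),\qquad(\lambda,t)\in\Delta\times[-1,1].
\]
There are no solutions for $t=-1$, and by Lemma~\ref{L:Kahler} there are none for $\lambda\neq0$. So the moduli space over the boundary is $M_0$.

The self-dual harmonic forms for $\mathsf g_\lambda$ are spanned by the K\"ahler form and the real and imaginary parts of $dz\wedge dw$. The equation of the wall splits accordingly. Its $(2,0)$-part is $\int_{2e-K}dz\wedge dw=2\varepsilon\lambda=0$. Its K\"ahler part is an affine equation in $t$, which for large $r$ has a simple root in $(-1,1)$. Thus the ball meets the wall once, transversally.

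The class $K$ annihilates all products of classes of degree one, and $e=[\omega_B]$. So \eqref{E:index} gives $c_1(\ind)=\pm\mu(\gamma_3)\mu(\gamma_4)$, and the claim follows from \eqref{E:wall}.
\end{proof}

\begin{lemma}\label{L:local}
For large $r$ there is a continuous map $b\colon M_1\to B$ such that:
\begin{enumerate}
\item $|\sigma\circ b+\lambda|<1/2$ on $M_1$;
\item $\mu(\gamma_k)=\pm b^*\PD_B(\gamma_k)$ in $H^1(M_1)$ for $k=1,2$, with the same sign for both.
\end{enumerate}
Moreover, $\mu(\gamma_3)$ and $\mu(\gamma_4)$ vanish on $M_I$.
\end{lemma}

\begin{proof}
We prove strict inequalities for the solutions of the unperturbed equations. By compactness they persist under a sufficiently small perturbation. By Proposition~\ref{P:Taubes}, it is enough to verify each inequality in the limit along a sequence of solutions $\xi_n$, with $r_n\to\infty$ and $q_n\to q$, converging to a curve. Let $C\subset X$ be the image of that curve.

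For $k=1,2$, let $v_k\colon B\to\R/\Z$ be the coordinate function, with the sign chosen so that $dv_k$ represents $\PD_B(\gamma_k)$. For a solution $\xi$ over $q$, put
\[
\chi_k(\xi)=\int_Y\Omega(\xi)\wedge\bl_q^*\big(e^{2\pi iv_k}\omega_E\big).
\]
Along our sequence $\chi_k$ tends to $\int_Ce^{2\pi iv_k}\omega_E$. The curve $C$ has area $1$, $\int_C\omega_E=1$, and $\pi(C)$ has diameter less than $\kappa$. So the limit is $e^{2\pi iv_k(b_0)}+O(\kappa)$ for any $b_0\in\pi(C)$, with an absolute implied constant. Hence $\chi_k\neq0$ for large $r$, and we define $b(\xi)$ by
\[
e^{2\pi iv_k(b(\xi))}=\chi_k(\xi)/|\chi_k(\xi)|\qquad(k=1,2).
\]
The point $b(\xi_n)$ is eventually within $O(\kappa)$ of $\pi(C)$. As $|\rho_q|<1/3$ on $\pi(C)$ and $\kappa$ is small, this proves (1).

For (2), fix a point $z_*\in E$ far from $0$. For $s\in\R/\Z$ let $T_s$ be a thin tube about the loop $\{z_*\}\times v_k^{-1}(s)$, these tubes being translates of one another. They avoid the blown-up balls. Consider
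\[
G\colon M_1\times\R/\Z\to\R/\Z,\qquad G(\xi,s)=\hol_{T_s}(\xi).
\]
The degree of $G$ in $s$ is, up to a universal sign, the Chern number $e\cdot[B]=1$. So $G$ represents $\mu(\gamma_k)\mp ds$. For $s=v_k(b(\xi_n))+\frac12$, the tube $T_s$ stays a definite distance away from $C$. By Proposition~\ref{P:Taubes}(2), the function $\xi\mapsto G(\xi,v_k(b(\xi))+\frac12)$ is uniformly close to $0$ for large $r$, and hence null-homotopic. Its class is $\mu(\gamma_k)\mp b^*dv_k$, which proves (2).

Finally, represent $\gamma_3$ and $\gamma_4$ by tubes in $\pi^{-1}(U)$ that avoid the blown-up balls. For $q\in I$ we have $\rho_q=1+\lambda\geq1$ on $U$, so these tubes miss $C$. Their holonomy functions are therefore uniformly close to $0$ on $M_I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:nu}]
It remains to evaluate \eqref{E:ray}. By Lemmas~\ref{L:degree} and~\ref{L:local}(2), the map $b$ has total degree $\pm1$. By Lemma~\ref{L:local}(1), $\lambda$ does not vanish on $M_1$, and $\lambda/|\lambda|\colon M_1\to S^1$ is homotopic to $-\sigma\circ b$. The curve $M_I$ is the preimage of the regular value $1$ under this map. So it is Poincar\'e dual in $M_1$ to $\pm b^*[\sigma]$. For $k=1,2$ we obtain
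\[
\langle\mu(\gamma_k),[M_I]\rangle=\pm\big\langle b^*(\PD_B(\gamma_k)\cup[\sigma]),[M_1]\big\rangle=\pm[\sigma](\gamma_k),
\]
with a sign independent of $k$. For $k=3,4$ the pairing is zero by Lemma~\ref{L:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Choose maps $\sigma_n$, $n\geq0$, such that $\sigma_0=1$ and $[\sigma_n]$ is $n$ times a fixed primitive class. Put $f^{(n)}=f^{\sigma_n}$, with $\varepsilon$ depending on $n$. Proposition~\ref{P:fsigma} gives the genus, the divisibility and (1). There are $F^2=2g-2$ base points.

By Theorem~\ref{T:nu}, the classes $\nu(f^{(n)},e')$, $e'\in\mathcal E(f^{(n)})$, all vanish if $n=0$. If $n\geq1$, exactly one of them is non-zero, and it has divisibility $n$. Proposition~\ref{P:inv} now gives (2).

The pencil $f^{(0)}=f_\varepsilon$ is holomorphic. By Theorem~\ref{T:hol}, every holomorphic pencil of genus $g$ and divisibility $1$ is isomorphic to it. So (3) follows from (2).
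\end{proof}

If the divisibility of $f$ exceeds $1$, then $\mathcal E(f)$ is empty and our invariant gives no information. We end with the case that remains open.

\begin{problem}\label{P:div}
Is every Lefschetz pencil on $T^4$ of divisibility greater than $1$ isomorphic to a holomorphic one?
\end{problem}

\appendix

\section{Limits of Seiberg--Witten solutions for varying structures}\label{A}

We prove Proposition~\ref{P:Taubes}. The integral estimates below are the usual ones from Taubes' work. We combine them with two published results, the first of which involves only an energy bound and so is insensitive to small changes of the metric. For a section $\alpha$ and a unitary connection $a$, put
\[
\mathsf e_r(a,\alpha)=|\nabla_a\alpha|^2+r^{-1}|F_a|^2+\tfrac r4(1-|\alpha|^2)^2 .
\]
Then $2\pi|\Omega|\leq\mathsf e_r$ pointwise \cite[\S2]{PPS}.
\begin{itemize}
\item (Parise--Pigati--Stern \cite[Theorem 1.2(i)]{PPS}.) Fix a closed oriented Riemannian manifold and a Hermitian line bundle. Suppose that $r_n\to\infty$, $|\alpha_n|\leq1$, and $\int\mathsf e_{r_n}(a_n,\alpha_n)$ is bounded. Then a subsequence of the forms $\Omega(a_n,\alpha_n)$ converges as currents to an integral cycle $\Gamma$ dual to $c_1$, whose mass satisfies $2\pi\mathbb M(\Gamma)\leq\liminf\int\mathsf e_{r_n}$.
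\item (Rivi\`ere--Tian \cite{RT}.) In a closed almost K\"ahler manifold, an integral $2$-cycle whose oriented tangent planes are complex lines is a $J$-curve.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{P:Taubes}]
We drop the index $n$, and $\|\cdot\|$ is the $L^2$ norm. The constants $c$ depend only on bounds for the curvature and the Nijenhuis tensor, so they are uniform in $n$. The Weitzenb\"ock formula and the maximum principle give $|\alpha|^2+|\beta|^2\leq1+c/r$.

The form $\db_a^2\alpha-F_a^{0,2}\alpha$ is bounded by $c|\nabla_a\alpha|$. Applying $\db_a$ to the first equation of \eqref{E:SW} and pairing with $\beta$, we find
\begin{equation}\label{E:a1}
\|\db_a\alpha\|^2+\tfrac r2\|\bar\alpha\beta\|^2\leq c\|\beta\|\,\|\nabla_a\alpha\| .
\end{equation}
Now insert the third equation into the identities
\[
\|\nabla_a\alpha\|^2=2\|\db_a\alpha\|^2+\int i\Lambda F_a|\alpha|^2,\qquad\int i\Lambda F_a=2\pi[\omega]\cdot e .
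\]
The result is
\begin{equation}\label{E:a2}
\|\nabla_a\alpha\|^2+\tfrac r2\|1-|\alpha|^2\|^2+\tfrac r2\|\beta\|^2=2\pi[\omega]\cdot e+2\|\db_a\alpha\|^2+\tfrac r2\|\bar\alpha\beta\|^2 .
\end{equation}
By \eqref{E:a1} and \eqref{E:a2}, $\|\nabla_a\alpha\|$ is bounded and $\|\beta\|\to0$. Hence the left side of \eqref{E:a1} tends to zero. The corresponding identity for $\beta$, together with $\|\db_a^*\beta\|=\|\db_a\alpha\|$, gives
\[
\|\nabla\beta\|^2+\tfrac r2\int(|\beta|^2+|\beta|^4)\leq2\|\db_a\alpha\|^2+\tfrac r2\|\bar\alpha\beta\|^2+c\|\beta\|(\|\beta\|+\|\nabla\beta\|).
\]
Thus $r\int|\beta|^4\to0$. By Chern--Weil theory, $\|F_a\|^2=\|\Lambda F_a\|^2+4\|F_a^{0,2}\|^2+O(1)$. Using \eqref{E:SW} we get $r^{-1}\|F_a\|^2=\frac r4\|1-|\alpha|^2\|^2+o(1)$, and then \eqref{E:a2} yields
\begin{equation}\label{E:a3}
\int\mathsf e_r(a,\alpha)\leq2\pi[\omega]\cdot e+o(1).
\end{equation}

This bound remains true when the energy is measured in the limit metric, and when $\alpha$ is replaced by $(1+c/r)^{-1/2}\alpha$, which has norm at most $1$. The replacement changes $\Omega$ by a term tending to zero as a current. So along a subsequence, $\Omega(\xi_n)$ converges to an integral cycle $\Gamma$ in the class $e$ with $\mathbb M(\Gamma)\leq[\omega]\cdot e=\int_\Gamma\omega$. By Wirtinger's inequality, equality holds and the tangent planes of $\Gamma$ are complex lines. Hence $\Gamma$ is a $J$-curve $C$, which proves (1).

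For any open set $V\supset C$, lower semicontinuity of mass gives $2\pi\mathbb M(C)\leq\liminf\int_V\mathsf e_r$. Comparing with \eqref{E:a3}, we see that the energy outside $V$ tends to zero. In particular the energy on $T_n$ tends to zero.

Let $H_n\colon D^3\to\R$ be the lifted holonomy function of $T_n$. Its gradient at $y$ is bounded by a constant times the integral of $|\Omega|$ over the circle $S^1\times\{y\}$. So $dH_n\to0$ in $L^1$, and by the Poincar\'e inequality $H_n$ is $L^1$-close to its mean. For $y$ outside a set of measure $o(1)$, the integral of $\mathsf e_r$ over $S^1\times\{y\}$ is $o(1)$. On such a circle $|\alpha|$ is uniformly close to $1$. In the gauge where $\alpha>0$, write $\nabla_a=d+iA$ along the circle. Then $A$ is small in $L^2$ and $\nabla'=d+i(1-|\alpha|^2)A$, so $H_n(y)$ is within $o(1)$ of an integer. The same is therefore true of the mean of $H_n$, which proves (2).
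\end{proof}

\end{document}
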